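\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks,bookmarksnumbered=true]{hyperref}
\biboptions{numbers,sort&compress}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Excluding a line from gammoids via Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Li showed that $\ell(r-1)+1$ is the maximum size of a simple
rank-$r$ gammoid without a $U_{2,\ell+2}$-minor, settling a problem of
Boretsky and Walsh. We give a short proof that uses only Menger's theorem
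and the fact that gammoids form a minor-closed class. The key step is to
assign each element outside a suitable basis to at most one line, in such
a way that every line receives all but at most two of its elements.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

How large can a simple rank-$r$ matroid be if it has no
$U_{2,\ell+2}$-minor? For $\ell\geq 2$, Kung \cite{Kun93} obtained the
upper bound $(\ell^r-1)/(\ell-1)$. Geelen and Nelson \cite{GN10} showed
that in large rank the exact answer results from replacing $\ell$ in this
expression by the largest prime power not exceeding it. Smaller classes
have smaller answers. Among complex-representable matroids of large rank,
the answer is $(\ell-1)\binom r2+r$, by a theorem of Geelen, Nelson, and
Walsh \cite{GNW24}.

Boretsky and Walsh \cite{BW26} found that the answer is $\ell(r-1)+1$ for
positroids and for several other classes. Their Problem~7.2 asks about
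transversal matroids and gammoids, and it was recently solved by Chen and
Li \cite{CL26}. The purpose of this note is to give a simpler proof of
that result.

\begin{thm}[Chen and Li \cite{CL26}]\label{thm:main}
For all positive integers $\ell$ and $r$, every simple gammoid $M$ of
rank $r$ without a $U_{2,\ell+2}$-minor satisfies
\[
  |E(M)|\leq \ell(r-1)+1.
\]
\end{thm}

The transversal case of the problem is a special case.

\begin{cor}[Chen and Li \cite{CL26}]\label{cor:transversal}
The bound of Theorem~\ref{thm:main} holds for simple transversal
matroids of rank $r$ without a $U_{2,\ell+2}$-minor.
\end{cor}

Neither statement can be improved for any $\ell$ and $r$, because the
bound is attained by lattice path matroids \cite[Theorem~1.3]{BW26},
which are transversal.

The difficulty of Theorem~\ref{thm:main} lies in the following
inequality, also due to Chen and Li. Here $\cL(M)$ denotes the set of all
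lines of $M$. Only the \emph{long} lines, those with three or more
elements, contribute to the sum.

\begin{prop}\label{prop:excess}
If $M$ is a simple gammoid, then
\[
  \sum_{L\in\cL(M)}(|L|-2)\leq |E(M)|-r(M).
\]
\end{prop}

The proof in \cite{CL26} extends $M$ to a simple strict gammoid and
dualizes, using the theorem of Ingleton and Piff \cite{IP73}. It then
takes a maximal presentation of the dual and counts its members, using a
theorem that expresses their multiplicities through Mason's alpha
invariant. We need none of these tools. Working in the directed graph, we
exhibit pairwise disjoint sets, one of size at least $|L|-2$ for each
line $L$, inside the complement of a basis. The idea is that two vertices
separate $L$ from the targets, and any other element of $L$ determines
$L$ by taking a single step towards the targets.

Our contribution is this proof of Proposition~\ref{prop:excess}. The
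averaging argument that then gives Theorem~\ref{thm:main} is that of
\cite{CL26}, and we include it in full. Describing the flats of a gammoid
by separators is classical (see \cite{Mas72,Alb18}), and moving elements
towards the targets is in the spirit of the closest cuts used by Kratsch
and Wahlstr\"om \cite{KW20}. The exception of two elements per line has a
precursor in \cite[Section~5]{BW26}, where at most two elements of a long
line are shown to lie on other long lines in the setting considered
there.

Section~\ref{sec:preliminaries} fixes notation and states the two
classical theorems that we use. Proposition~\ref{prop:excess} is proved
in Section~\ref{sec:excess}, and Theorem~\ref{thm:main} and
Corollary~\ref{cor:transversal} in Section~\ref{sec:main-proof}.

\section{Notation and background}\label{sec:preliminaries}

Matroids and directed graphs are finite, and undefined terms are as in
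Oxley \cite{Oxl11}.

\subsection{Matroids}

The ground set, rank function, closure operator, and simplification of a
matroid $M$ are denoted by $E(M)$, $r_M$, $\cl_M$, and $\si(M)$, and its
rank by $r(M)$. By a \emph{line} we mean a flat of rank two. Suppose that
$M$ is simple. Then $M|L\cong U_{2,|L|}$ for every line $L$. For
$e\in E(M)$, the sets $L\setminus\{e\}$ with $e\in L\in\cL(M)$ partition
$E(M)\setminus\{e\}$ and are the parallel classes of $M/e$. Hence the
number of lines through $e$ is $|E(\si(M/e))|$.

\subsection{Gammoids and separators}

Let $D$ be a directed graph with a set $T\subseteq V(D)$ of
\emph{targets}. Paths are directed and may consist of a single vertex,
and \emph{disjoint} paths have no vertex in common. For
$X\subseteq V(D)$, an \emph{$X$--$T$ path} is a path that starts in $X$
and ends in $T$. The maximum number of pairwise disjoint $X$--$T$ paths,
as a function of $X$, is the rank function of a matroid $N(D,T)$ on
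$V(D)$ \cite{Mas72}. A \emph{gammoid} is a matroid isomorphic to
$N(D,T)|E$ for some $D$, $T$, and $E\subseteq V(D)$.

A set $S\subseteq V(D)$ \emph{separates $X$ from $T$} if it meets every
$X$--$T$ path. It may contain vertices of $X$ and of $T$. We use Menger's
theorem in the following form; see \cite[Theorem~9.1]{Sch03}.

\begin{thm}[Menger]\label{thm:menger}
The rank of a set $X$ in $N(D,T)$ is the minimum size of a set that
separates $X$ from $T$.
\end{thm}

The second classical fact is needed only for the induction in
Section~\ref{sec:main-proof}; see also \cite[Section~3.2]{Oxl11}.

\begin{thm}[Mason \cite{Mas72}]\label{thm:minors}
Every minor of a gammoid is a gammoid.
\end{thm}

\section{The long-line inequality}\label{sec:excess}

We begin by placing the elements of the gammoid as near to the targets as
possible. This takes the place of the simple strict extension in
\cite{CL26}.

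\begin{lem}\label{lem:step}
Every simple gammoid is isomorphic to some $N|E$, with $N=N(D,T)$, in
which each $e\in E\setminus T$ has an out-neighbour $e^+$ in $D$ such
that $r_N(\{e,e^+\})=2$.
\end{lem}

\begin{proof}
Start with any representation $N|E$. Replace each $e\in E$ by a vertex of
its parallel class in $N$ whose directed distance to $T$ is smallest.
Distinct elements of $E$ lie in distinct parallel classes, so $N|E$ is
unchanged up to isomorphism. Now, for $e\in E\setminus T$, let $e^+$ be
the second vertex of a shortest path from $e$ to $T$. Then $e^+$ is not a
loop of $N$, because it has a path to $T$. It is not parallel to $e$,
because it is nearer to $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
Let $M=N|E$ be as in Lemma~\ref{lem:step}. Take $r(M)$ pairwise disjoint
$E$--$T$ paths, shortened so that each meets $E$ only in its first
vertex, and let $B$ be the set of these first vertices. For each line $L$
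of $M$, Theorem~\ref{thm:menger} gives a two-element set $S_L$ that
separates $L$ from $T$. Put
\[
  L^\circ=L\setminus(B\cup S_L).
\]

We first show that $|L^\circ|\geq|L|-2$. To each element of $L\cap B$
associate the chosen path that starts there, and to each element of
$(L\cap S_L)\setminus B$ associate the path consisting of that vertex
alone. These paths are pairwise disjoint, since the chosen paths avoid
$E\setminus B$, and all of them meet $S_L$. Hence
$|L\setminus L^\circ|\leq|S_L|=2$.

Next we show that the sets $L^\circ$ are pairwise disjoint. Let
$e\in L^\circ$. Every path from $e$ to $T$ meets $S_L$, but
$e\notin S_L$. So $e\notin T$, and every path from $e^+$ to $T$ meets
$S_L$ as well. Thus $S_L$ separates $L\cup\{e^+\}$ from $T$, and
$r_N(L\cup\{e^+\})\leq 2$. As $r_N(\{e,e^+\})=r_N(L)=2$, it follows that
\[
  L=E\cap\cl_N(L)=E\cap\cl_N(\{e,e^+\}).
\]
The right-hand side depends only on $e$, so $e$ belongs to $L^\circ$ for
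only one line $L$.

Since every $L^\circ$ is contained in $E\setminus B$, we conclude that
\[
  \sum_{L\in\cL(M)}(|L|-2)\leq\sum_{L\in\cL(M)}|L^\circ|
  \leq|E\setminus B|=|E|-r(M).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

Following Chen and Li, we average over the ground set to find an element
that lies on many lines, and then contract it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep $\ell$ fixed and use induction on $n=|E(M)|$. If $r=1$, then
$n=1$, so let $r\geq 2$. By Theorem~\ref{thm:minors}, the induction
hypothesis applies to every simple proper minor of $M$ of positive rank.
Applying it to a single-element deletion, which has rank $r$ or $r-1$,
gives
\begin{equation}\label{eq:crude}
  n\leq\ell(r-1)+2<(\ell+1)r.
\end{equation}

For $e\in E(M)$, let $w(e)$ be the sum of $|L|-2$ over the lines $L$
through $e$. Since $M$ has no $U_{2,\ell+2}$-restriction, no line has
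more than $\ell+1$ elements. Proposition~\ref{prop:excess} and
\eqref{eq:crude} therefore give
\[
  \sum_{e\in E(M)}w(e)=\sum_{L\in\cL(M)}|L|(|L|-2)
  \leq(\ell+1)(n-r)<\ell n.
\]
So some element $e$ has $w(e)\leq\ell-1$. Let $m$ be the number of lines
through $e$. As $\si(M/e)$ has $m$ elements and rank $r-1$, induction
gives $m\leq\ell(r-2)+1$. Counting the elements of $M$ along the lines
through $e$, we obtain
\[
  n=1+\sum_{L\ni e}(|L|-1)=1+m+w(e)\leq\ell(r-1)+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transversal}]
A transversal matroid is given by a bipartite graph with parts $E$ and
$T$, its independent sets being the subsets of $E$ that can be matched
into $T$. Directing all edges towards $T$ represents it as a gammoid, so
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
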